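# A short proof of the spectral gap theorem for $S$-adic nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bekka and Guivarc'h proved that a countable group of automorphisms of an $S$-adic nilmanifold has a spectral gap if and only if it has one on the associated solenoid. We give a direct proof whose only analytic tool is the spectral theorem for abelian groups. The proof is effective: the norm of an averaging operator on the nilmanifold is at most the square root of its norm on the solenoid. The exponent $1/2$ is optimal.

## 1. Introduction

Let $S=\{\infty,p_1,\dots,p_r\}$, $\mathbb Q_S=\mathbb R\times\mathbb Q_{p_1}\times\dots\times\mathbb Q_{p_r}$ and $R=\mathbb Z[1/p_1,\dots,1/p_r]$. For a unipotent linear algebraic group $\mathbf U$ over $\mathbb Q$, put
$$G=\mathbf U(\mathbb Q_S),\qquad \Lambda=\mathbf U(R),\qquad X=G/\Lambda,\qquad T=G/[G,G]\Lambda .$$
The nilmanifold $X$ and the solenoid $T$ carry their invariant probability measures. We regard $L^2(T)$ as a subspace of $L^2(X)$, with orthogonal complement $\mathcal H$. A subscript $0$ denotes functions of mean zero, so $L^2_0(X)=L^2_0(T)\oplus\mathcal H$.

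Let $\operatorname{Aut}(X)$ be the group of all $\gamma\in\prod_{p\in S}\operatorname{Aut}(\mathbf U(\mathbb Q_p))$ with $\gamma\Lambda=\Lambda$; automorphisms are assumed continuous. It acts unitarily by $\gamma f=f\circ\gamma^{-1}$ and preserves both summands.

A countable subgroup $\Gamma$ has a *spectral gap* on $X$ if $L^2_0(X)$ has no almost invariant vectors. Equivalently, there are a finite set $Q\subset\Gamma$ and $c>0$ such that
$$\sum_{\gamma\in Q}\|\gamma f-f\|^2\ge c\|f\|^2 \tag{1}$$
for all $f\in L^2_0(X)$. The definition for $T$ is the same, and depends only on the image of $\Gamma$ in $\operatorname{Aut}(T)$.

**Theorem A** (Bekka–Guivarc'h [2, Theorem 1]). *A countable subgroup $\Gamma$ of $\operatorname{Aut}(X)$ has a spectral gap on $X$ if and only if it has a spectral gap on $T$.*

For a probability measure $\nu$ on $\Gamma$, let $\kappa_X(\nu)$ and $\kappa_T(\nu)$ denote the operator $\sum_\gamma\nu(\gamma)\gamma$ on $L^2_0(X)$ and on $L^2_0(T)$ respectively.

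### Previous work

Theorem A was proved for real Heisenberg nilmanifolds by Bekka and Heu [3]. Bekka and Guivarc'h proved it for all real nilmanifolds, allowing affine maps [1], and then in the form above [2].

The proof in [2] is the only one I know in this generality. It uses real and $p$-adic Kirillov theory, Moore's decomposition of the adelic nilmanifold, and Mackey's projective extensions to stabilizers. It then applies the Howe–Moore $L^p$ estimates [7] and an induction on the dimension of the Zariski closure of $\Gamma$.

These general proofs give no bound for $\|\kappa_X(\nu)\|$; see [1, Remark 34] and [2, §1]. Bounds were known in special cases. For symplectic automorphisms of the Heisenberg nilmanifold of dimension $2n+1$, [3] and [2] give
$$\|\kappa_X(\nu)\|\le\max\{\|\kappa_T(\nu)\|,\ \|\lambda_\Gamma(\nu)\|^{1/(2n+2)}\},$$
where $\lambda_\Gamma$ is the regular representation.

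### What is new

We prove Theorem A with none of the tools just listed, and without using any structure of $\Gamma$. Instead we construct explicit maps that carry almost invariant vectors from $X$ to $T$.

**Theorem B.** *There are (nonlinear) maps $\Phi_n$, $n\ge1$, from $\mathcal H$ to the nonnegative functions in $L^2(T)$ such that, for all $f,h\in\mathcal H$ and $\gamma\in\operatorname{Aut}(X)$:*

- **(a)** $\|\Phi_nf\|=\|f\|$;
- **(b)** $|\langle f,h\rangle|^2\le\|f\|\,\|h\|\,\langle\Phi_nf,\Phi_nh\rangle$;
- **(c)** $\Phi_n(\gamma f)=\gamma\,\Phi_nf$;
- **(d)** $\int_T\Phi_nf\to0$ *as* $n\to\infty$.

This also yields an estimate that is uniform in $\mathbf U$, $S$ and $\Gamma$.

**Corollary C.** *For every probability measure $\nu$ on $\Gamma$,*
$$\|\kappa_T(\nu)\|\le\|\kappa_X(\nu)\|\le\|\kappa_T(\nu)\|^{1/2}.$$

The construction runs as follows. We split $L^2(X)$ into pieces on which a Heisenberg commutation relation holds. For $f$ in such a piece, $f\otimes\bar f$ has a spectral measure on a rational quotient of $G/[G,G]$. We shrink this measure towards $0$ by a scalar and reduce it modulo the lattice. The commutation relation forces the result to have a density, and $\Phi_nf$ is the square root of that density.

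The ingredients have classical sources. Step 1 below is a form of the usual reduction to a one-dimensional centre. Absolute values of matrix coefficients along a subgroup just above the centre appear in the ergodicity proof of Conze and Guivarc'h [4, Theorem 1.4], which follows Parry [9]. The use of $f\otimes\bar f$ is modelled on the Wigner transform [5], and on the fact that the Weil representation tensored with its conjugate is a permutation representation (see [6, §7.2] for finite fields). The lemma in §3 combines a standard step in the Stone–von Neumann–Mackey theorem [8] with the idea of Herz's majoration principle, which is also used in [1, 2].

Sections 2–4 contain the whole proof. Section 5, which is not needed for it, shows that the exponent $1/2$ cannot be improved.

## 2. Theorem B implies Theorem A and Corollary C

**Proof of Theorem A.** A gap on $X$ gives a gap on $T$, because $L^2_0(T)\subset L^2_0(X)$.

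Conversely, suppose that (1) holds on $L^2_0(T)$. Let $f\in\mathcal H$ be a unit vector and put $\xi_n=\Phi_nf$. By (a), (b), (c) and the inequality $1-|z|^2\le2-2\operatorname{Re}z$,
$$\|\gamma\xi_n-\xi_n\|^2=2-2\langle\gamma\xi_n,\xi_n\rangle\le2-2|\langle\gamma f,f\rangle|^2\le2\|\gamma f-f\|^2 .$$
Applying (1) to $\xi_n-\int\xi_n$ gives
$$c\Big(1-\big(\textstyle\int\xi_n\big)^2\Big)\le2\displaystyle\sum_{\gamma\in Q}\|\gamma f-f\|^2 .$$
Let $n\to\infty$. By (d), inequality (1) holds on $\mathcal H$ with constant $c/2$. It therefore holds with that constant on $L^2_0(T)\oplus\mathcal H$. ∎

**Proof of Corollary C.** The first inequality is clear. For unit vectors $f,h\in\mathcal H$, Cauchy–Schwarz and (a)–(c) give
$$|\langle\kappa_X(\nu)f,h\rangle|^2\le\sum_\gamma\nu(\gamma)|\langle\gamma f,h\rangle|^2\le\sum_\gamma\nu(\gamma)\langle\gamma\Phi_nf,\Phi_nh\rangle\le\|\kappa_T(\nu)\|+\int\Phi_nf\int\Phi_nh .$$
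By (d), the norm of $\kappa_X(\nu)$ on $\mathcal H$ is at most $\|\kappa_T(\nu)\|^{1/2}$. The same bound holds on $L^2_0(T)$, since $\|\kappa_T(\nu)\|\le1$. ∎

## 3. Preliminaries

Let $\mathfrak u$ be the Lie algebra of $\mathbf U$ over $\mathbb Q$. For a $\mathbb Q$-vector space $V$ write $V_S=V\otimes_{\mathbb Q}\mathbb Q_S$, and extend linear and bilinear maps by scalars. We use three standard facts.

**(F1) Duality.** The ring $R$ is discrete and cocompact in $\mathbb Q_S$. There is a unitary character $e$ of $\mathbb Q_S$ such that $y\mapsto e(y\,\cdot)$ identifies $\mathbb Q_S$ with its dual group, and $R$ with the dual of $\mathbb Q_S/R$.

**(F2) Exponential coordinates.** The map $\exp:\mathfrak u_S\to G$ is a bijection satisfying the Campbell–Hausdorff formula. Both $\exp$ and $\log$ are polynomial with rational coefficients. Continuous automorphisms of $\mathbf U(\mathbb Q_p)$ correspond under $\exp$ to automorphisms of the $\mathbb Q_p$-Lie algebra $\mathfrak u\otimes\mathbb Q_p$.

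Clearing denominators shows that each $x\in\mathfrak u$ satisfies $\exp(NRx)\subset\Lambda$ for some integer $N\ge1$. It also shows that $\log\Lambda$ lies in a finitely generated $R$-submodule of $\mathfrak u$. This has two consequences.

- Each $\gamma\in\operatorname{Aut}(X)$ acts $\mathbb Q_S$-linearly on $\mathfrak u_S$ and preserves $\mathfrak u$, which is the $\mathbb Q$-span of $\log\Lambda$.
- Let $V$ be a quotient of $\mathfrak u/[\mathfrak u,\mathfrak u]$. The homomorphism $G\to V_S$ induced by $\log$ maps $\Lambda$ onto a discrete cocompact subgroup $\Delta$, and $V_S/\Delta$ is a quotient group of $T$.

**(F3) The spectral theorem.** A continuous unitary representation $\sigma$ of a second countable locally compact abelian group has the form $\sigma(a)=\int\chi(a)\,dE(\chi)$ for a unique projection-valued measure $E$ on the dual group.

**Lemma.** *Let $Y$ be a compact metrizable abelian group with Haar probability measure $dy$. Let $E$ be a projection-valued measure on $Y$, acting on a separable Hilbert space, which is unitarily equivalent to each of its translates. Then for every vector $F$ the measure $\mu_F=\langle E(\cdot)F,F\rangle$ has a density $\rho_F$, and*
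$$|\langle F,F'\rangle|\le\int_Y\sqrt{\rho_F\,\rho_{F'}}\,dy\qquad\text{for all }F,F'.$$

*Proof.* Let $N\subset Y$ be a Borel null set. By Fubini, $\int\mu_F(N+y)\,dy=0$ for every $F$. Letting $F$ run through a countable orthonormal basis, we find $y$ with $E(N+y)=0$. By hypothesis $E(N)=0$, so the densities exist.

Let $k$ be the density of the complex measure $\langle E(\cdot)F,F'\rangle$. Almost everywhere, for all $z\in\mathbb Q(i)$,
$$\rho_F+2\operatorname{Re}(\bar zk)+|z|^2\rho_{F'}=\rho_{F+zF'}\ge0 .$$
Hence $|k|^2\le\rho_F\rho_{F'}$ almost everywhere. Since $\langle F,F'\rangle=\int k\,dy$, the inequality follows. ∎

## 4. Proof of Theorem B

For $x\in\mathfrak u_S$, let $\tau(x)$ be translation by $\exp x$ on $L^2(X)$, so that $(\tau(x)f)(g\Lambda)=f(\exp(-x)g\Lambda)$. Then $\gamma\tau(x)\gamma^{-1}=\tau(\gamma x)$.

### Step 1. Fourier decomposition

A *weight* is a pair $w=(\mathfrak p,\ell)$, where $\mathfrak p$ is an ideal of $\mathfrak u$ and $\ell:\mathfrak p\to\mathbb Q$ is a linear form vanishing on $[\mathfrak u,\mathfrak p]$. It defines a closed $G$-invariant subspace
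$$H_w=\{f\in L^2(X):\ \tau(a)f=e(\ell(a))f\ \text{ for all }a\in\mathfrak p_S\}.$$
We have $\gamma H_w=H_{\gamma w}$, where $\gamma w=(\gamma\mathfrak p,\ell\circ\gamma^{-1})$. Put
$$\mathfrak p'=\{a\in\mathfrak u:\ [\mathfrak u,a]\subset\ker\ell\}\supset\mathfrak p,$$
and call $w$ *saturated* if $\mathfrak p'=\mathfrak p$.

Every linear extension $\ell':\mathfrak p'\to\mathbb Q$ of $\ell$ gives a weight $(\mathfrak p',\ell')$. We claim that
$$H_w=\bigoplus_{\ell'\text{ extending }\ell}H_{(\mathfrak p',\ell')}. \tag{2}$$

The normal subgroup $K=\exp((\ker\ell)_S)$ acts trivially on $H_w$, and $\exp\mathfrak p'_S$ is central modulo $K$. So $\tau$ gives a representation of the additive group $\mathfrak p'_S$ on $H_w$. If $\lambda\in\Lambda\cap\exp\mathfrak p'_S$, then $K\lambda g\Lambda=Kg\lambda\Lambda=Kg\Lambda$ for all $g\in G$. Hence $\lambda$ acts trivially on $H_w\subset L^2(K\backslash X)$.

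By (F2), $\mathfrak p'$ has a basis $(a_i)$ with $\exp(Ra_i)\subset\Lambda$. The representation therefore factors through the compact abelian group $\mathfrak p'_S/\sum_iRa_i$, and splits into eigenspaces. By (F1), each character that occurs is $e\circ\ell'$ for a linear form $\ell':\mathfrak p'\to\mathbb Q$. This form extends $\ell$, by the definition of $H_w$. This proves (2).

Start from $L^2(X)=H_{(0,0)}$, apply (2) to every summand, and repeat. Each round leaves saturated weights unchanged and increases $\dim\mathfrak p$ for the others. After $\dim\mathfrak u$ rounds all the weights are saturated. No choices were made, so the resulting set of weights is invariant under $\operatorname{Aut}(X)$.

If $\mathfrak p=\mathfrak u$, then $G$ acts on $H_w$ by scalars, so $H_w\subset L^2(T)$. Discarding these weights, we obtain a countable invariant set $\mathcal W$ of saturated weights with $\mathfrak p\ne\mathfrak u$ such that
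$$\mathcal H\subset\bigoplus_{w\in\mathcal W}H_w\qquad\text{(orthogonal sum).} \tag{3}$$

### Step 2. A spectral measure

Fix $w=(\mathfrak p,\ell)\in\mathcal W$. Let $A=\mathfrak a/\mathfrak p$ be the centre of $\mathfrak u/\mathfrak p$, which is nonzero by nilpotence. Define
$$B(x,a)=\ell([x,a])\qquad(x\in\mathfrak u,\ a\in\mathfrak a).$$
The right kernel of $B$ is $\mathfrak p$, because $w$ is saturated. The left kernel $\mathfrak r$ contains $[\mathfrak u,\mathfrak u]$, because the Jacobi identity gives
$$[[\mathfrak u,\mathfrak u],\mathfrak a]\subset[\mathfrak u,[\mathfrak u,\mathfrak a]]\subset[\mathfrak u,\mathfrak p]\subset\ker\ell .$$
Thus $V=\mathfrak u/\mathfrak r$ is a nonzero quotient of $\mathfrak u/[\mathfrak u,\mathfrak u]$, and $e\circ B$ identifies $V_S$ with the dual group of $A_S$.

For $x\in\mathfrak u_S$ and $a\in\mathfrak a_S$ we have $\operatorname{Ad}(\exp x)a\equiv a+[x,a]$ modulo $(\ker\ell)_S$. Since $[x,a]\in\mathfrak p_S$, this gives
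$$\tau(x)\tau(a)\tau(x)^{-1}=e(B(x,a))\,\tau(a)\qquad\text{on }H_w. \tag{4}$$

The group $\exp\mathfrak p_S$ acts on $H_w$ by scalars, and $[\mathfrak a,\mathfrak a]\subset\mathfrak p$. The scalars cancel in $\sigma(a)=\tau(a)\otimes\overline{\tau(a)}$, so $\sigma$ is a unitary representation of the abelian group $A_S$ on $H_w\otimes\overline{H_w}$. Let $E$ be its projection-valued measure on $V_S$.

By (4), conjugation by $\tau(x)\otimes1$ multiplies $\sigma(a)$ by $e(B(x,a))$. It therefore translates $E$ by the image of $x$ in $V_S$. So *$E$ is unitarily equivalent to each of its translates.*

For $0\ne f\in H_w$ put $F_f=f\otimes\bar f/\|f\|$ and $m_f=\langle E(\cdot)F_f,F_f\rangle$, and put $m_0=0$. The measure $m_f$ has mass $\|f\|^2$ and is determined by its Fourier transform
$$\int_{V_S}e(B(v,a))\,dm_f(v)=\frac{|\langle\tau(a)f,f\rangle|^2}{\|f\|^2}. \tag{5}$$

### Step 3. Shrinking and projecting to the solenoid

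Let $Y=V_S/\Delta$ be the quotient of $T$ given by (F2). It is infinite, since $V\ne0$. The scalar $t=(\tfrac12,p_1,\dots,p_r)\in\mathbb Q_S$ is invertible and $t^n\to0$. So the maps
$$q_n:V_S\to Y,\qquad q_n(v)=t^nv+\Delta,$$
are surjective homomorphisms tending pointwise to $0$.

By surjectivity, $(q_n)_*E$ is unitarily equivalent to each of its translates. By the Lemma, $(q_n)_*m_f$ has a density on $Y$. Define
$$\phi_nf=\Big(\frac{d\,(q_n)_*m_f}{dy}\Big)^{1/2}\in L^2(Y)\subset L^2(T).$$
We check (a)–(d) for $\phi_n$ and nonzero $f,h\in H_w$; zero vectors are trivial.

(a) This holds because $m_f$ has mass $\|f\|^2$.

(b) This is the inequality of the Lemma, since $\langle F_f,F_h\rangle=|\langle f,h\rangle|^2/(\|f\|\|h\|)$.

(c) An automorphism $\gamma$ carries the objects $A,V,B,\Delta$ attached to $w$ to those attached to $\gamma w$. Since $\langle\tau(\gamma a)\gamma f,\gamma f\rangle=\langle\tau(a)f,f\rangle$, formula (5) gives $m_{\gamma f}=\gamma_*m_f$. Being $\mathbb Q_S$-linear, $\gamma$ commutes with $t^n$. The induced isomorphism between the two groups $Y$ preserves Haar probability measure and is compatible with the action of $\gamma$ on $T$. Hence $\phi_n(\gamma f)=\gamma\phi_nf$.

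(d) Let $O$ be an open neighbourhood of $0$ in $Y$, of Haar measure $|O|$. Cauchy–Schwarz on $O$ and on its complement gives
$$\int\phi_nf\le|O|^{1/2}\|f\|+m_f\big(\{v:q_n(v)\notin O\}\big)^{1/2}.$$
The last term tends to $0$ by dominated convergence. Since $Y$ is infinite, $|O|$ can be taken arbitrarily small.

### Step 4. Summing over the weights

For $f\in\mathcal H$, write $f=\sum_wf_w$ according to (3), and set
$$\Phi_nf=\Big(\sum_{w\in\mathcal W}(\phi_nf_w)^2\Big)^{1/2}.$$
Property (a) is immediate. So is (c), since $(\gamma f)_{\gamma w}=\gamma f_w$. For (b), Step 3 and Cauchy–Schwarz give
$$|\langle f,h\rangle|^2\le\Big(\sum_w\|f_w\|\|h_w\|\Big)\Big(\sum_w\langle\phi_nf_w,\phi_nh_w\rangle\Big)\le\|f\|\|h\|\,\langle\Phi_nf,\Phi_nh\rangle .$$
Finally, for every finite set $J\subset\mathcal W$,
$$\int\Phi_nf\le\sum_{w\in J}\int\phi_nf_w+\Big(\sum_{w\notin J}\|f_w\|^2\Big)^{1/2}.$$
Letting $n\to\infty$ and then enlarging $J$ proves (d). ∎

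This completes the proofs of Theorems A and B and of Corollary C.

## 5. Complement: the exponent is optimal

**Proposition.** *Let $S=\{\infty\}$ and let $\mathbf U$ be the group of $3\times3$ upper unitriangular matrices. There are no constants $C$ and $\theta>1/2$ such that $\|\kappa_X(\nu)\|\le C\|\kappa_T(\nu)\|^\theta$ for all probability measures $\nu$ on $\operatorname{Aut}(X)$.*

*Proof.* In exponential coordinates $(v,z)\in\mathbb R^2\times\mathbb R$, the lattice $\Lambda$ is given by $v\in\mathbb Z^2$ and $z+v_1v_2/2\in\mathbb Z$. So the principal congruence subgroup $\Gamma$ of level $2$ in $SL_2(\mathbb Z)$ acts on $X$ by $(v,z)\mapsto(\gamma v,z)$. For large $L$, the set $D=\{\gamma\in\Gamma:\|\gamma\|\le L\}$ has $\asymp L^2$ elements, by the classical lattice point count.

*Lower bound on $X$.* We use three classical facts [5, Chapter 1]. The subspace of $L^2(X)$ with central character $e^{2\pi iz}$ is one copy of the Schrödinger representation. It contains a unit vector $f$, the Gaussian, with $\langle\tau(v,0)f,f\rangle=e^{-\pi|v|^2/2}$. For all $h$ in this subspace, Moyal's identity holds:
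$$|\langle h,f\rangle|^2=\int_{\mathbb R^2}\langle\tau(v,0)h,h\rangle\,\overline{\langle\tau(v,0)f,f\rangle}\,dv .$$
Taking $h=\gamma f$ with $\gamma\in D$ gives
$$|\langle\gamma f,f\rangle|^2=\int_{\mathbb R^2}e^{-\pi(|\gamma^{-1}v|^2+|v|^2)/2}\,dv=\frac2{\|\gamma\|+\|\gamma\|^{-1}}\ge\frac1L .$$
Some closed quadrant of $\mathbb C$ contains $\langle\gamma f,f\rangle$ for at least a quarter of the $\gamma\in D$. Let $\nu$ be uniform on these elements. Then $\|\kappa_X(\nu)\|\ge(2L)^{-1/2}$.

*Upper bound on $T$.* Write $g\in SL_2(\mathbb R)$ as $k\begin{pmatrix}s&b\\0&1/s\end{pmatrix}$ with $k\in SO(2)$ and $s>0$; Haar measure is $dk\,ds\,db$. Fix a neighbourhood $O$ of the identity whose elements have norm at most $2$ and whose translates $O\gamma$, $\gamma\in\Gamma$, are disjoint. Integrating over these translates and using rotation invariance, we get for $u\in\mathbb Z^2\setminus\{0\}$
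$$\sum_{\gamma\in D}\frac1{|\gamma u|}\ll\int_{\|g\|\le2L}\frac{dg}{|gu|}\ll\frac1{|u|}\int_{1/(2L)}^{2L}\int_{-2L}^{2L}\frac{db\,ds}{s}\ll\frac{L\log L}{|u|}.$$
The set $D$ is stable under inversion and transposition. By Schur's test, $\sum_{\gamma\in D}\gamma$ has norm $O(L\log L)$ on $\ell^2(\mathbb Z^2\setminus\{0\})\cong L^2_0(T)$. All matrix entries are nonnegative and $\nu\le4\cdot\mathbf 1_D/|D|$, so $\|\kappa_T(\nu)\|\ll(\log L)/L$.

Letting $L\to\infty$ proves the proposition. ∎

## References

Statement numbers in [1], [2], [4] and [6] refer to the arXiv versions.

1. B. Bekka and Y. Guivarc'h, *On the spectral theory of groups of affine transformations of compact nilmanifolds*, Ann. Sci. Éc. Norm. Supér. (4) 48 (2015), 607–645; arXiv:1106.2623.
2. B. Bekka and Y. Guivarc'h, *On the spectral theory of groups of automorphisms of $S$-adic nilmanifolds*, Ergodic Theory Dynam. Systems, published online 2023; arXiv:2110.15646.
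3. B. Bekka and J.-R. Heu, *Random products of automorphisms of Heisenberg nilmanifolds and Weil's representation*, Ergodic Theory Dynam. Systems 31 (2011), 1277–1286.
4. J.-P. Conze and Y. Guivarc'h, *Ergodicity of group actions and spectral gap, applications to random walks and Markov shifts*, arXiv:1106.3248.
5. G. B. Folland, *Harmonic Analysis in Phase Space*, Ann. of Math. Studies 122, Princeton University Press, 1989.
6. S. Gurevich and R. Howe, *Rank and duality in representation theory*, arXiv:2105.11027.
7. R. Howe and C. C. Moore, *Asymptotic properties of unitary representations*, J. Funct. Anal. 32 (1979), 72–96.
8. G. W. Mackey, *A theorem of Stone and von Neumann*, Duke Math. J. 16 (1949), 313–326.
9. W. Parry, *Ergodic properties of affine transformations and flows on nilmanifolds*, Amer. J. Math. 91 (1969), 757–771.
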